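# The integral of the Z-function in degrees one and two: staircases and log-periodic laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bober, Ge and Milinovich proved that the integral over $[0,T]$ of the $Z$-function of a primitive Dirichlet character is $C_\chi T^{3/4}+O(T^{1/4}\log T)$. We show that it equals an explicit staircase with Airy-shaped steps, up to an error $O(T^{7/44+\epsilon})$. Since $7/44<1/6$, this improves Jutila's error term even for $\zeta(s)$. For holomorphic and Maass newforms of non-square level, we show that the integral is $\sqrt T\,\Phi(\log T)+O(T^{7/18})$ with $\Phi$ periodic and non-constant. For square level it is $O(T^{3/8}\log^{3/2}T)$.

## 1. Introduction

Let $L(s)=\sum\lambda(n)n^{-s}$ be the $L$-function of one of the following:

- a primitive character $\chi$ mod $q\ge1$, with $\chi(-1)=(-1)^{\mathfrak a}$, $\mathfrak a\in\{0,1\}$;
- a primitive cusp form $f$ of level $N$ and any nebentypus, either holomorphic of weight $k\ge1$ or a Maass form with eigenvalue $\frac14+r^2$.

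Write the functional equation as $L(s)=\mathcal G(s)\overline{L(1-\bar s)}$, and fix a square root of the root number $\varepsilon=\mathcal G(\frac12)$. With the corresponding continuous branch, put
$$Z(t)=\mathcal G(\tfrac12+it)^{-1/2}L(\tfrac12+it)\in\mathbb R,\qquad F(T)=\int_0^TZ(t)\,dt .$$
Throughout, $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from a real $x$ to $\mathbb Z$. Implied constants may depend on $\chi$ or $f$, on the small number $\epsilon>0$, and on the arbitrarily large number $A$.

### Previous results

For $\zeta(s)$, Ivić [I] proved $F(T)\ll T^{1/4+\epsilon}$. Korolev [K] and Jutila [J1] showed that $F(T)$ is $O(T^{1/4})$ and $\Omega_\pm(T^{1/4})$. They also found that it behaves like a step function, and studied the transitions at the steps (see also [J3]). The best error term I know of is Jutila's $O(T^{1/6}\log T)$ [J2]. Vanlalngaia [V] extended results of this type to a class of Dirichlet $L$-functions.

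The main theorem of Bober, Ge and Milinovich [BGM] states that, for every primitive $\chi$,
$$F(T)=C_\chi T^{3/4}+O(T^{1/4}\log T),\tag{1}$$
where
$$C_\chi=\frac{2^{3/4}\pi^{1/4}e(1/16)}{3q^{3/4}\varepsilon^{1/2}}S(\chi),\qquad S(\chi)=\sum_{n=1}^{2q}\chi(n)e\Big(\frac{-n^2}{2q}\Big).$$
They announce, for a companion paper, that the error in (1) is $O(T^{1/4})$ and $\Omega_\pm(T^{1/4})$. They also announce a secondary term with error $O(T^{1/6}\log T)$ away from its jumps.

In degree two they prove $F(T)\ll T^{1/2}\log T$ for holomorphic forms and $F(T)\ll T^{11/20+\epsilon}$ for Maass forms.

### New results

For a character $\chi$, put $\omega=\varepsilon^{-1/2}e(\frac{\mathfrak a}8-\frac1{16})$ and
$$c_h=\frac1{2q}\sum_{n=1}^{2q}\chi(n)e\Big(\frac{n^2-hn}{2q}\Big),\qquad \mu(h)=\omega\, c_h\, e\Big(\frac{h^2}{16q}\Big),\qquad t_h=\frac{\pi h^2}{8q}.$$
The function $\mu$ has period $8q$. Let $\mathcal A(x)=\int_{-\infty}^x\mathrm{Ai}(y)\,dy$.

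**Theorem 1.** *Let $\chi$ be primitive, let $X=\sqrt{8qT/\pi}$, and let $h_0$ be an integer nearest to $X$. For all large $T$,*
$$F(T)=\pi\sum_{1\le h<h_0}\mu(h)\sqrt h+\pi\mu(h_0)\sqrt{h_0}\;\mathcal A\Big(\frac{T-t_{h_0}}{t_{h_0}^{1/3}}\Big)+O(T^{7/44+\epsilon}).$$

**Corollary 2.** *The numbers $\mu(h)$ are real and not all zero. Put*
$$\mathcal K(X)=-\pi\sum_{h=1}^{8q}\mu(h)\Big(\Big\{\frac{X-h}{8q}\Big\}-\frac12\Big).$$
*Then*
$$F(T)=C_\chi T^{3/4}+\sqrt X\,\mathcal K(X)+O\big(T^{7/44+\epsilon}+\min(T^{1/4},T^{1/8}\|X\|^{-3/4})\big).$$
*In particular, $F(T)-C_\chi T^{3/4}$ is $O(T^{1/4})$ and $\Omega_\pm(T^{1/4})$.*

For $\zeta$, $\mu$ is the even primitive character mod 8, and we recover Jutila's main term. When $\chi$ is that character, $\mu(h)=\frac12$ for $8\mid h$ and $\mu(h)=0$ otherwise. This recovers the secondary term announced in [BGM]. In both cases the error term is smaller than before.

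In degree two, we replace the upper bounds of [BGM] by a dichotomy.

**Theorem 3.** *Let $f$ be a primitive holomorphic or Maass cusp form of level $N$.*

*(i) If $N$ is a square, then $F(T)\ll T^{3/8}(\log T)^{3/2}$.*

*(ii) Suppose $N$ is not a square. Choose positive integers with $x_1^2-Ny_1^2=1$ and $x_1\equiv1\pmod N$, and put $\rho=(x_1+y_1\sqrt N)^2$. There is a continuous, real, non-constant function $\Phi$ of period $\log\rho$ such that*
$$F(T)=\sqrt T\,\Phi(\log T)+O(T^{7/18}).$$
*In particular, $F(T)$ is $O(T^{1/2})$ and $\Omega(T^{1/2})$.*

*(iii) If $f$ in (ii) is holomorphic, then the mean value of $\Phi$ is*
$$m_f=\frac{2(2\pi)^{(k+1)/2}}{\varepsilon^{1/2}\,\Gamma(k/2)\log\rho}\int_{\mathcal C}(\operatorname{Im} z)^{k/2}\Big(\frac z{i|z|}\Big)^{k/2}f(z)\,ds .$$
*Here $ds$ is hyperbolic length, the power is the principal one, and $\mathcal C$ is any arc of length $\log\rho$ on the geodesic $|z|=N^{-1/2}$.*

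By (ii) and partial integration, $\int_1^TZ(t)t^{-1/2}dt=\frac12m_f\log T+O(1)$. So a closed-geodesic period plays the role of $S(\chi)$, and biased $Z$-functions also exist in degree two.

For example, take the newform $f(z)=\eta(z)^2\eta(11z)^2$ of the elliptic curve $X_0(11)$, with $\varepsilon^{1/2}=1$. The identity $f(-1/11z)=-11z^2f(z)$ shows that the integrand in (iii) is real. It never vanishes, and it is positive at $i/\sqrt{11}$. Hence $m_f>0$.

The authors of [BGM] suggest that $T^{1/3+\epsilon}$ may be attainable for square level. Part (i) gives a power saving but does not reach that exponent. We prove nothing about the bias in gaps between zeros that they observe numerically.

### Sources of the method

Section 2 is a form of Hardy's theta-function argument, related to Jutila's Laplace-transform approach [J1]. For $\zeta$, an expansion of $Z(t)$ over odd $h>\sqrt{8t/\pi}$ appears in Lewis [L]. The rescaled tube in Lemma 6 comes from Flaminio, Forni and Tanis [FFT]. Self-similarity at quadratic irrationals goes back to Duistermaat [D]; see Pastor [P] for modular forms.

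### Quoted estimates and conventions

**(E1)** $L(\frac12+it)\ll(1+|t|)^\theta$, where $\theta=\frac{13}{84}+\epsilon$ in degree one and $\theta=\frac13+\epsilon$ in degree two. The first follows from Bourgain's exponent pair $(\frac{13}{84}+\epsilon,\frac{55}{84}+\epsilon)$ [B] and the approximate functional equation. The second, for all levels and nebentypus, is due to Aggarwal [A].

**(E2)** Let $\psi$ be real on $[M/2,M]$. Suppose that $\psi^{(j)}\ll_jQM^{-j}$ for all $j\ge1$, and that $|\psi^{(j)}|\asymp QM^{-j}$ for $j=2,3,4$. Let $S=\sum e(\psi(m))$, summed over any subinterval. Then
$$S\ll M^\epsilon\big(M\lambda_4^{1/13}+\lambda_4^{-7/13}\big)\qquad\text{if }\lambda_4=QM^{-4}\le1,$$
by Robert and Sargos [RS], and
$$S\ll M^{1/2}Q^{13/84+\epsilon}\qquad\text{if }Q^{17/42}\le M\le Q^{1/2},$$
by [B, Theorem 4]. Subintervals are handled by completion, which only adds a linear term to $\psi$.

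Fix an even, real, smooth function $w$, equal to 1 on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Put $w_V(x)=w(x/V)$.

A *$V$-bump* is a smooth function $b$, supported in an interval of length $O(V)$, with $b^{(j)}\ll_jV^{-1-j}$. Suppose that $\phi$ is real, and that $|\phi'|\gg R$ and $\phi^{(j)}\ll_j RV^{1-j}$ $(j\ge2)$ on the support of $b$. Repeated integration by parts gives
$$\int b\,e^{i\phi}\ll(RV)^{-A}.\tag{2}$$

## 2. Reduction to a distribution

In this section $d\in\{1,2\}$ is the degree, and $N=q$ if $d=1$. Put $\nu=\mathfrak a$, $\frac{k-1}2$ or $ir$ in the character, holomorphic and Maass cases respectively, with $\operatorname{Re}\nu\ge0$. By Stirling's formula,
$$Z(t)=\omega\Big(\frac{N^{1/d}t}{2\pi e}\Big)^{idt/2}L(\tfrac12+it)\big(1+O(1/t)\big)\qquad(t\ge1),\tag{3}$$
with $|\omega|=1$. For characters, $\omega$ is as above. For holomorphic forms, $\omega=\varepsilon^{-1/2}e(\frac{k-1}8)$. Put
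$$\delta=\frac d2\Big(\frac12+\nu\Big)-\frac12,\qquad \kappa=\omega\, e(\tfrac18)\sqrt{\frac{4\pi}d}\Big(\frac{2\pi}{N^{1/d}}\Big)^{\delta+1/2},\qquad F^*(T)=\int_0^Tt^\delta Z(t)\,dt.$$
Define distributions $\Theta_\pm$ and a test function $g_T$ on $\mathbb R$ by
$$\Theta_\pm(u)=e^{(1/2+\nu)u}\sum_{n\ge1}\lambda(n)n^\nu\exp\Big(\mp i\pi d\Big(\frac{n^2e^{2u}}N\Big)^{1/d}\Big),\qquad g_T(u)=w(u)\frac{e^{iTu}-1}{2\pi iu}.$$
The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and "const" denotes a quantity independent of $T$. For a fixed smooth function $b$, differentiation in $T$ shows that
$$\langle b,g_T\rangle=\text{const}+O(T^{-A}).\tag{4}$$

**Lemma 4.** *We have $F^*(T)=\kappa\langle\Theta_+,g_T\rangle+\mathrm{const}+O(T^{\operatorname{Re}\delta+\theta})$ and $\langle\Theta_-,g_T\rangle\ll1$.*

*Proof.* Use $e^{-y}=\frac1{2\pi i}\int\Gamma(z)y^{-z}dz$ with $z=\frac d2(s+\nu)$ and $\operatorname{Re}s=2$. Integrate against $g_T$, and let $\arg y\to\pm\pi/2$. This is justified because $\int g_T(u)e^{(1/2-s)u}du$ decays rapidly in vertical strips. Summing over $n$ and moving to $s=\frac12+it$ gives
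$$\langle\Theta_\pm,g_T\rangle=\frac d{4\pi}\int_{\mathbb R}\gamma_\pm(t)L(\tfrac12+it)\hat g_T(t)\,dt,\qquad \gamma_\pm(t)=\Gamma(z)(\pm i\pi dN^{-1/d})^{-z},$$
where $\hat g(t)=\int g(u)e^{-itu}du$. For $\zeta$ there is also a residue, which is covered by (4).

The factors $\gamma_\pm$ are polynomially bounded, and decay exponentially as $t\to\mp\infty$. Stirling's formula and (3) give
$$\kappa\frac d{4\pi}\gamma_+(t)L(\tfrac12+it)=t^\delta Z(t)\big(1+O(1/t)\big)\qquad(t\ge1).$$
Finally,
$$\hat g_T(t)=\frac1{2\pi}\int_0^T\hat w(t-x)\,dx=\mathbf 1_{[0,T)}(t)+r_0(t)-r_0(t-T),$$
where $r_0$ is a fixed function with $r_0(t)\ll(1+|t|)^{-A}$. Both claims now follow from (E1). ∎

## 3. Degree one

Here $\delta=\frac{\mathfrak a}2-\frac14$. Write $J_h=\pi\mu(h)\sqrt h$.

### An exact transformation

By finite Fourier inversion, $\chi(n)e(n^2/2q)=\sum_{h\bmod 2q}c_he(hn/2q)$. Put $B=1+e^{2u}$. For $\operatorname{Im}u<0$ and small, Poisson summation and the Gaussian integral give
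$$\sum_{n\in\mathbb Z}\chi(n)e\Big(\frac{n^2}{2q}\Big)n^{\mathfrak a}e^{-i\pi Bn^2/q}=e(-\tfrac18)\sqrt{\frac qB}\sum_{h\in\mathbb Z}c_h\Big(\frac h{2B}\Big)^{\mathfrak a}e^{i\pi h^2/(4qB)}.$$
Now $B=2e^u\cosh u$, $1/B=\frac12(1-\tanh u)$ and $c_{-h}=(-1)^{\mathfrak a}c_h$. Taking boundary values, we obtain the identity of distributions
$$\kappa\Theta_+(u)=(\cosh u)^{-1/2-\mathfrak a}\sum_{h\ge1}J_ht_h^\delta\, e^{-it_h\tanh u}+(\text{a smooth function}).\tag{5}$$
The smooth function comes from the terms $n=0$ and $h=0$.

Put $p(u)=w(u)(\cosh u)^{-1/2-\mathfrak a}$ and
$$K(T,r)=\frac12+\frac1{2\pi}\int_{\mathbb R}p(u)\frac{\sin(Tu-r\tanh u)}u\,du .$$
By parity, the $h$-th term of (5) paired with $g_T$ is $J_ht_h^\delta\big(K(T,t_h)-K(0,t_h)\big)$.

**Lemma 5.** *Let $T\ge0$ and $r>0$, with $R=T+r$ large.*

*(a) If $|T-r|\gg\sqrt R$ and $r\notin[T,2T]$, then $K(T,r)=\mathbf 1_{r<T}+O(R^{-A})$.*

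*(b) If $|T-r|\gg\sqrt R$ and $r\in[T,2T]$, define $v>0$ by $\cosh^2v=r/T$. Then*
$$K(T,r)=\frac{p(v)}{v\sqrt{\pi T\tanh v}}\sin\Big(\frac\pi4-T(\sinh v\cosh v-v)\Big)+O\big((Tv^3)^{-3/2}\big).$$

*(c) If $|T-r|\ll\sqrt R$, then $K(T,r)=\mathcal A\big((T-r)r^{-1/3}\big)+O(r^{-1/8})$.*

*Proof.* Put $D=T-r$, so that the phase is $\phi(u)=Du+r(u-\tanh u)$.

For (a) and (b), let $U=R^{-1/3}$. The functions $w(y)p(Uy)e^{ir(Uy-\tanh Uy)}$ lie in a bounded subset of $C_c^\infty$ and equal 1 at $y=0$. Also $|D|U\gg R^{1/6}$. So, by Dirichlet's integral, the part of the integral weighted by $w_U$ contributes $\frac12\operatorname{sgn}D+O(R^{-A})$ to $K$.

Split $(1-w_U)p/u$ dyadically into $V$-bumps supported on $|u|\asymp V\gg U$. There
$$\phi'=D+r\tanh^2u,\qquad \phi^{(j)}\ll rV^{3-j}\quad(j\ge2).$$
In case (a) we have $|\phi'|\gg|D|+rV^2$; for $r>2T$ this uses $\cosh^2\frac12<\frac32$. So all these pieces are negligible by (2).

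In case (b), $\phi'=r(\tanh^2u-\tanh^2v)$ and $v\gg T^{-1/4}$. The same argument disposes of all pieces except those with $V\asymp v$. On these, put $u=\pm vy$. The phase becomes $Tv^3$ times a function with bounded derivatives and a single, uniformly non-degenerate critical point at $y=1$. Since
$$\phi(v)=-T(\sinh v\cosh v-v),\qquad\phi''(v)=2T\tanh v,$$
stationary phase gives (b).

For (c), compare $K$ with
$$\mathcal A(Dr^{-1/3})=\frac12+\frac1{2\pi}\int_{\mathbb R}\frac{\sin(Du+ru^3/3)}u\,du.$$
On $|u|\le r^{-1/4}$ the integrands differ by $O(|u|+ru^4)$, which contributes $O(r^{-1/4})$. On $|u|\asymp V\ge r^{-1/4}$, the second derivative test bounds each integral by $O(V^{-1}(rV)^{-1/2})$. The sum over dyadic $V$ is $O(r^{-1/8})$. ∎

### Proof of Theorem 1

By Lemma 5(a), the series $\sum J_ht_h^\delta K(0,t_h)$ converges. So Lemma 4, (4) and (5) give
$$F^*(T)=\sum_{h\ge1}J_ht_h^\delta K(T,t_h)+\text{const}+O(T^{\delta+13/84+\epsilon}).\tag{6}$$
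Since $T=\pi X^2/8q$, part (c) of Lemma 5 applies to $h=h_0$, and part (a) or (b) applies to every other $h$.

Consider the terms of type (b). Here $\cosh v=h/X$ and $Tv^3\asymp X^{1/2}(h-X)^{3/2}$. Their error terms total $O(T^\delta)$.

For their main terms, write $h=h_1+8qm$ with $X-8q<h_1\le X$, so that $\mu(h)$ does not depend on $m$. Split into ranges $M/2<m\le M$, with $M\le X$. By partial summation, one range contributes
$$\ll T^\delta X^{1/4}M^{-3/4}\max|S|.$$
Here $S=\sum e(\psi(m))$ is taken over a subinterval, and $\psi(m)=\frac T{2\pi}(\sinh v\cosh v-v)$. With $W=\sqrt{h^2-X^2}$, differentiation in $m$ gives
$$\psi'=W,\qquad\psi''=\frac{8qh}W,\qquad\psi'''=-\frac{(8q)^2X^2}{W^3},\qquad\psi''''=\frac{3(8q)^3X^2h}{W^5}.$$
For large $M$ we have $W\asymp\sqrt{XM}$, so (E2) applies with $Q=X^{1/2}M^{3/2}$. The condition $Q^{17/42}\le M\le Q^{1/2}$ is equivalent to $X^{17/33}\le M\le X$. Up to factors $X^\epsilon$, we obtain the following.

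| Range | Estimate used | Bound for $X^{1/4}M^{-3/4}S$ |
|---|---|---|
| $M\le X^{3/11}$ | trivial | $(XM)^{1/4}$ |
| $X^{3/11}\le M\le X^{17/33}$ | Robert–Sargos | $X^{15/52}M^{3/52}+X^{-1/52}M^{31/52}$ |
| $X^{17/33}\le M\le X$ | Bourgain | $X^{55/168}M^{-1/56}$ |

Each entry is $O(X^{7/22})=O(T^{7/44})$. Since $\frac18<\frac{13}{84}<\frac7{44}$, formula (6) becomes
$$F^*(T)=\sum_{t_h\le T}J_ht_h^\delta+\text{const}+T^\delta E(T),$$
where
$$E(T)=J_{h_0}\mathcal B\Big(\frac{T-t_{h_0}}{t_{h_0}^{1/3}}\Big)+O(T^{7/44+\epsilon}),\qquad \mathcal B=\mathcal A-\mathbf 1_{[0,\infty)}.$$
Here we also used $(t_{h_0}/T)^\delta=1+O(T^{-1/2})$. The standard bound $\mathcal B(x)\ll\min(1,|x|^{-3/4})$ shows that the first term of $E(T)$ is
$$\ll\min\big(T^{1/4},T^{1/8}\|X\|^{-3/4}\big).\tag{7}$$

Partial integration now gives
$$F(T)=\sum_{t_h\le T}J_h+E(T)+\delta\int_1^TE(t)\frac{dt}t+O(1).$$
Since $\|X\|^{-3/4}$ is locally integrable, (7) shows that the integral is $O(T^{7/44+\epsilon})$. This proves Theorem 1. ∎

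### Proof of Corollary 2

Between $X=h-\frac12$ and $X=h+\frac12$, the real function $F$ increases by $\pi\mu(h)\sqrt h+o(\sqrt h)$. As $\mu$ is periodic, it is real. By Parseval's identity, $\sum_{h\bmod 2q}|c_h|^2=\varphi(q)/q>0$, so $\mu$ is not identically zero.

Euler summation in each class mod $8q$ gives
$$\sum_{h\le X}J_h=\frac{2\pi}3\mu_0X^{3/2}+\sqrt X\,\mathcal K(X)+O(1),$$
where $\mu_0$ is the mean of $\mu$. Complete the square in $h$ and use $\sum_{h\bmod8q}e(h^2/16q)=2\sqrt{2q}\,e(\frac18)$. This gives
$$\mu_0=\frac{\omega\, e(1/8)}{4\sqrt2\,q^{3/2}}S(\chi).$$
Since $S(\chi)=0$ for odd $\chi$, we get $\frac{2\pi}3\mu_0X^{3/2}=C_\chi T^{3/4}$ in all cases. Together with (7), this proves the formula.

Finally, $\mathcal K$ is periodic and piecewise linear, has mean zero, and jumps by $\pi\mu(h)$ at $h$. So it takes both signs at non-integers, which gives the $\Omega_\pm$ statement. ∎

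## 4. Degree two: estimates

### Standard facts

Now $\delta=\nu$. Put $\Gamma=\Gamma_1(N)$. For holomorphic forms set $\lambda(n)=0$ when $n<0$. For Maass forms $\lambda(-n)=\pm\lambda(n)$, and we set $k=0$. Write
$$\mathbf n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \mathbf a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad\bar{\mathbf n}(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix}.$$
The automorphic (boundary) distribution of $f$ is $\tau(x)=\sum_{n\ne0}\lambda(n)|n|^\nu e(nx)$.

We use three standard facts. For the first two, see [MS1, §4] and [MS2]; their $\nu$ is our $-\nu$. The third is the Kirillov model; see [JL] and [BH].

**(A1)** Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$. On $cx+d\ne0$,
$$\operatorname{sgn}(cx+d)^k|cx+d|^{-1-2\nu}\tau(gx)=\sum_{m\ne0}\lambda_g(m)|m|^\nu e(mx/N),\qquad\sum_{|m|\le M}|\lambda_g(m)|^2\ll M.$$
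The right side is the distribution of the cusp form $f|g$. It equals $\tau$ if $g\in\Gamma$.

**(A2)** For $x_0\in\mathbb Q$, we have $\langle\tau,b((x-x_0)/V)\rangle\to0$ as $V\to0$, uniformly for $b$ in bounded subsets of $C_c^\infty(\mathbb R)$. (The pairing is a power of $V$ times the value of a smooth cusp form at $\mathbf n(x_0)\mathbf a(V)$, which decays rapidly.)

**(A3)** For each $K\in C_c^\infty(0,\infty)$ there is a smooth function $\varphi_K$ on $\Gamma\backslash SL_2(\mathbb R)$, linear in $K$, with
$$\varphi_K(\mathbf n(\beta)\mathbf a(y))=\sum_{n\ge1}\frac{\lambda(n)}{\sqrt n}K(ny)e(n\beta),\qquad\|\varphi_K\|_2^2\ll\int|K(y)|^2\frac{dy}y .$$
Right differentiation along $\mathbf a(e^t)$ and along $\bar{\mathbf n}(s)$ acts on $K$ by
$$D_1=y\partial_y\qquad\text{and}\qquad D_2=(2\pi iy)^{-1}\big(\nu^2-\tfrac14-y^2\partial_y^2\big),$$
respectively.

### A mean value over short arcs

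**Lemma 6.** *Let $0<V\le1$, and let $x$ and $\Lambda$ be large with $\Lambda^3\asymp xV$. Let $K$ be supported in $|y-1|\le2/\Lambda$, with $K^{(j)}\ll_j\Lambda^j$. Let $I$ be an interval of length $\asymp V$ centred at $\beta_0$, and put*
$$Y=\max_{g\in SL_2(\mathbb Z)}\operatorname{Im}g(\beta_0+iV).$$
*Then*
$$\frac1V\int_I\Big|\sum_n\frac{\lambda(n)}{\sqrt n}K\Big(\frac nx\Big)e(n\beta)\Big|\,d\beta\ll\Lambda^{-1/2}\min\Big(Y,\,1+\frac{\log x}{\Lambda V}\Big)^{1/2}.$$

*Proof.* **Step 1: thickening.** Let $\Omega$ be the set of points
$$\mathbf n(\beta)\mathbf a(e^t/x)\bar{\mathbf n}(s),\qquad\beta\in I,\quad0\le t\le\Lambda^{-1},\quad0\le s\le\Lambda^{-2}.$$
Haar measure on $\Omega$ is $\asymp x\,d\beta\,dt\,ds$, so $\operatorname{vol}\Omega\asymp1$.

A function on the $(t,s)$-rectangle is bounded at $(0,0)$ by the sum, over $i,j\in\{0,1\}$, of the mean absolute values of its derivatives $(\Lambda^{-1}\partial_t)^i(\Lambda^{-2}\partial_s)^j$. Here $\partial_s$ acts as $D_2$, and $\partial_t$ acts as $D_1-sD_2$. So the left side of the lemma is
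$$\ll\sum_{K'}\int_\Omega|\varphi_{K'}|,$$
where $K'$ runs over the images of $K$ under words of length at most 2 in $\Lambda^{-1}D_1$ and $\Lambda^{-2}D_2$.

By (A3), $\|\varphi_{K'}\|_2^2\ll1/\Lambda$. Unfolding and Cauchy's inequality give
$$\int_\Omega|\varphi_{K'}|\ll\Lambda^{-1/2}\mathcal N^{1/2},\qquad\mathcal N=\sum_{\gamma\in SL_2(\mathbb Z)}\operatorname{vol}(\Omega\cap\gamma^{-1}\Omega).$$

**Step 2: overlaps.** Suppose $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ maps a point of $\Omega$ with coordinate $\beta$ to one with coordinate $\beta'$. Then
$$\mathbf n(-\beta')\gamma\mathbf n(\beta)=\begin{pmatrix}a-c\beta'&0\\c&c\beta+d\end{pmatrix},\tag{8}$$
where both diagonal entries are $1+O(1/\Lambda)$, and $c\ll x/\Lambda^2\ll\Lambda/V$. The condition on $c\beta+d$ gives
$$\operatorname{vol}(\Omega\cap\gamma^{-1}\Omega)\ll\min\big(1,(\Lambda V|c|)^{-1}\big).\tag{9}$$
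Put $g_0=\mathbf n(\beta_0)\mathbf a(V)$. By (8), the matrix $g_0^{-1}\gamma g_0$ has Euclidean norm $O(1+V|c|)$.

**Step 3: counting.** For $R\ge1$, we claim that $g_0^{-1}\gamma g_0$ has norm at most $R$ for only
$$O(R^2+RY)\tag{10}$$
matrices $\gamma\in SL_2(\mathbb Z)$.

The count is unchanged if $g_0$ is multiplied by $SL_2(\mathbb Z)$ on the left or by $SO(2)$ on the right. So we may take $g_0=\mathbf n(x_0)\mathbf a(Y)$, where $Y\ge\sqrt3/2$. The bottom row of $g_0^{-1}\gamma g_0$ is then $(cY,cx_0+d)$. Replacing $\gamma$ by $\mathbf n(j)\gamma$ adds $j/Y$ times the bottom row to the top row. So a bottom row of length $\ell\le R$ occurs $O(RY/\ell)$ times.

There are two bottom rows with $c=0$, and $O(\ell^2/Y)$ with $c\ne0$ and length $\asymp\ell$. Summing over dyadic $\ell$ proves (10).

**Step 4: conclusion.** By (9) and (10), the terms of $\mathcal N$ with $V|c|>1$ contribute
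$$\ll\sum_{R=2^j\ll\Lambda}\frac{R^2+RY}{\Lambda R}\ll1+\frac{Y\log\Lambda}\Lambda .$$
This is $O(Y)$. It is also $O(1+\log x/(\Lambda V))$, because $Y\le1/V$.

The terms with $V|c|\le1$ contribute $O(Y)$ by (10). Alternatively, for each such $c$, (8) leaves only $O(1)$ matrices $\gamma$. So by (9) these terms contribute $O(1+\log x/(\Lambda V))$. ∎

### Oscillatory test functions

Put $\alpha=N^{-1/2}$. For $|\xi|<2$ define
$$u(\xi)=\log\frac{2+\xi}{2-\xi}=\xi+O(\xi^3),\qquad\beta(\xi)=-\alpha e^{u(\xi)},\qquad\sigma(\xi)=(1-\xi/2)^{-1-2\nu}\tau(\beta(\xi)).$$

**Lemma 7.** *Let $b$ be a $V$-bump supported in $[-1,1]$, and let $\phi(\xi)$ be either $\xi$ or $u(\xi)$.*

*(a) If $V=T^{-1/4}$, then $\langle\sigma,be^{iT\phi}\rangle\ll T^{\operatorname{Re}\nu+3/8}(\log T)^{1/2}$.*

*(b) Suppose that $N$ is not a square, that $T^{-1/2}\ll V\ll T^{-1/4}$, and that $b$ is supported in $|\xi|\ll V$. Then $\langle\sigma,be^{iT\phi}\rangle\ll T^{\operatorname{Re}\nu+1/3}V^{-1/6}$.*

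*Proof.* In the variable $\beta$, the pairing is
$$\sum_n\lambda(n)|n|^\nu\int_Ib_1(\beta)\,e\big(n\beta-\phi_1(\beta)\big)\,d\beta.$$
Here $b_1$ is a $V$-bump, and $I$ has length $\asymp V$ and centre $\beta_0$. In case (b) we take $\beta_0=-\alpha$. Since $\beta(\xi)$ is decreasing, $\phi_1'$ is positive and $\asymp T$. Also $\phi_1^{(j)}\ll_jT$.

Put $x=\phi_1'(\beta_0)$, $\Lambda=c_0(TV)^{1/3}$ and $H=x/\Lambda$. Since $V\ll T^{-1/4}$, a small enough constant $c_0>0$ ensures that $|\phi_1'-x|\le H/2$ on $I$. For $|n-x|\ge H$, the integral is then $O((V|n-x|)^{-A})$ by (2). Moreover $VH\gg T^{1/3}$. So we may insert the factor $w((n-x)/4H)$ at a cost of $O(1)$.

Interchange the sum and the integral, and apply Lemma 6 with $K(y)=y^{1/2+\nu}w(\Lambda(y-1)/4)$. The pairing is
$$\ll T^{\operatorname{Re}\nu+1/2}(TV)^{-1/6}\min\Big(Y,\,1+\frac{\log T}{\Lambda V}\Big)^{1/2}.$$
In case (a), $\Lambda V\asymp1$. In case (b), $Y\ll1$, because for $c\neq0$
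$$\frac V{(d-c\alpha)^2+c^2V^2}\le\frac1{2|c|\,|d-c\alpha|}\ll1,$$
as $\alpha$ is a quadratic irrational. ∎

## 5. Proof of Theorem 3

The distribution
$$e^{(1/2+\nu)u}\tau(-\alpha e^u)=(\cosh\tfrac u2)^{-1-2\nu}\sigma(\xi)$$
equals $\Theta_+$ for holomorphic forms and $\Theta_+\pm\Theta_-$ for Maass forms. So Lemma 4 gives
$$F^*(T)=\frac\kappa{2\pi i}\mathcal I(T)+O(T^{\operatorname{Re}\nu+1/3+\epsilon}),\qquad\mathcal I(T)=\Big\langle\sigma,\;p\,\frac{e^{iTu}-1}\xi\Big\rangle.\tag{11}$$
In this section $p(\xi)=w(u)(\cosh\frac u2)^{-1-2\nu}\,\xi u'(\xi)/u$. This is a fixed smooth function, supported in $[-\frac12,\frac12]$, with $p(0)=1$. We recover $F$ from
$$F(T)=T^{-\nu}F^*(T)+\nu\int_0^Tt^{-\nu-1}F^*(t)\,dt.\tag{12}$$

Let $V_1=T^{-1/4}$. A partition of unity at scale $V_1$ gives
$$(1-w_{V_1})\frac p\xi=\sum_{|j|\ll1/V_1}\frac{b_j}{1+|j|},$$
where the $b_j$ are $V_1$-bumps. By Lemma 7(a), for every level $N$,
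$$\big\langle\sigma,(1-w_{V_1})\,p\,e^{iTu}/\xi\big\rangle\ll T^{\operatorname{Re}\nu+3/8}(\log T)^{3/2}.\tag{13}$$

### Part (i): square level

Apply (A1) with $g=\left(\begin{smallmatrix}-1&0\\ \sqrt N&-1\end{smallmatrix}\right)$ and $x=\alpha(\frac1\xi+\frac12)$. Then $gx=\beta(\xi)$ and $\sqrt Nx-1=(1-\xi/2)/\xi$. So for $\xi\ne0$,
$$\sigma(\xi)=\operatorname{sgn}(\xi)^k|\xi|^{-1-2\nu}\sum_{m\ne0}\lambda^*(m)|m|^\nu e\Big(\frac{\alpha^3m}\xi\Big),\qquad|\lambda^*(m)|=|\lambda_g(m)|.$$

Consider a dyadic piece of $p\,e^{iTu}/\xi$ supported on $|\xi|\asymp V\le V_1$. Its pairing with $\sigma$ is
$$V^{-1-2\nu}\sum_{m\neq0}\lambda^*(m)|m|^\nu\int b\,e^{i\phi_m},\qquad\phi_m=Tu(\xi)+\frac{2\pi\alpha^3m}\xi,$$
with $b$ a $V$-bump.

Unless $|m|\asymp TV^2$, we have $|\phi_m'|\asymp T+|m|V^{-2}$. By (2) the integral is then $O((|m|/V)^{-A})$, and these terms total $O(V)$.

If $|m|\asymp TV^2$, then $|\phi_m''|\asymp T/V$. By the second derivative test the integral is $O((TV)^{-1/2})$. These terms total
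$$\ll V^{-1-2\operatorname{Re}\nu}(TV^2)^{1+\operatorname{Re}\nu}(TV)^{-1/2}=T^{\operatorname{Re}\nu+1/2}V^{1/2}.$$

Sum over dyadic $V\le V_1$ and add (13). We find that
$$\lim_{V\to0}\big\langle\sigma,(1-w_V)\,p\,e^{iTu}/\xi\big\rangle$$
exists and is $O(T^{\operatorname{Re}\nu+3/8}(\log T)^{3/2})$.

By (A2), $\mathcal I(T)=\lim_{V\to0}\langle\sigma,(1-w_V)p(e^{iTu}-1)/\xi\rangle$. The two limits differ by $\lim_{V\to0}\langle\sigma,(1-w_V)p/\xi\rangle$, which therefore exists and is independent of $T$. Now (11) and (12) give (i).

### Part (ii): non-square level

**Self-similarity.** The required solution of Pell's equation exists: square any nontrivial solution. The matrix $\gamma=\left(\begin{smallmatrix}x_1&y_1\\Ny_1&x_1\end{smallmatrix}\right)$ lies in $\Gamma$. It has eigenvectors $(\pm\alpha,1)^t$, with eigenvalues $\rho^{\pm1/2}$. Hence the vector
$$\mathbf v(\xi)=(1-\tfrac\xi2)(\beta(\xi),1)^t=(-\alpha,1)^t-\tfrac\xi2(\alpha,1)^t$$
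satisfies $\gamma\mathbf v(\xi)=\rho^{-1/2}\mathbf v(\rho\xi)$. By (A1),
$$\sigma(\rho\xi)=\rho^{-1/2-\nu}\sigma(\xi)\qquad(|\xi|<2/\rho).\tag{14}$$
We use (14) to extend $\sigma$ to a tempered distribution on $\mathbb R$.

**The main term.** Let $R$ run over the integer powers of $\rho$. Put $G(M)=\langle\sigma,(w-w_{1/\rho})e^{iM\xi}/\xi\rangle$. By (14),
$$\big\langle\sigma,(w_R-w_{R/\rho})e^{iT\xi}/\xi\big\rangle=R^{-1/2-\nu}G(TR).\tag{15}$$
Given a large $M$, take $R\asymp M^{-1/2}$ and $T=M/R$, so that $R\asymp T^{-1/3}$. Lemma 7(b) then gives $G(M)\ll M^{\operatorname{Re}\nu+1/3}$. Consequently (15) is $O(T^{\operatorname{Re}\nu+1/3}R^{-1/6})$ for all $T$ and $R$ with $TR\ge1$.

It follows that the limit
$$\Psi(T)=\lim_{R\to\infty}\Big\langle\sigma,\;w_R\frac{e^{iT\xi}-1}{2\pi i\xi}\Big\rangle$$
exists locally uniformly in $T>0$. By (14), $\Psi(\rho T)=\rho^{1/2+\nu}\Psi(T)$. So
$$\Psi(T)=T^{1/2+\nu}\Phi_0(\log T),$$
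with $\Phi_0$ continuous of period $\log\rho$.

**Comparison.** Let $V_2\asymp T^{-1/3}$ be a power of $\rho$. By the bound for (15),
$$2\pi i\,\Psi(T)=\big\langle\sigma,(w_{V_2}e^{iT\xi}-w)/\xi\big\rangle+O(T^{\operatorname{Re}\nu+7/18}).$$
By (13), and by Lemma 7(b) applied to dyadic pieces between $V_2$ and $V_1$,
$$\mathcal I(T)=\big\langle\sigma,(w_{V_2}\,p\,e^{iTu}-p)/\xi\big\rangle+O(T^{\operatorname{Re}\nu+7/18}).$$
The function $(p-w)/\xi$ is a fixed test function. Therefore
$$\mathcal I(T)-2\pi i\,\Psi(T)=\langle\sigma,w_{V_2}\Delta\, e^{iT\xi}\rangle+O(T^{\operatorname{Re}\nu+7/18}),\qquad\Delta(\xi)=\frac{p(\xi)e^{iT(u(\xi)-\xi)}-1}\xi .$$

Let $T^{-1/2}\ll V\le V_2$, and put $\xi=Vy$ with $y\ll1$. The numerator of $\Delta$ vanishes at $y=0$, and all its $y$-derivatives are $O(V+TV^3)=O(TV^3)$. So $w_{V_2}\Delta$ is a sum, over dyadic $V$ in this range, of $TV^3$ times a $V$-bump supported in $|\xi|\ll V$. (The innermost piece contains the origin.) By Lemma 7(b), the pairing is
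$$\ll\sum_VTV^3\cdot T^{\operatorname{Re}\nu+1/3}V^{-1/6}\ll T^{\operatorname{Re}\nu+7/18}.$$

Thus $F^*(T)=\kappa\Psi(T)+O(T^{\operatorname{Re}\nu+7/18})$. By (12), the formula in (ii) holds with
$$\Phi(x)=\kappa\Phi_0(x)+\kappa\nu\int_{-\infty}^xe^{(y-x)/2}\Phi_0(y)\,dy.\tag{16}$$
This function is continuous and periodic. It is real because $F$ is real.

**$\Phi$ is not constant.** On $t>0$, the distribution $\Psi'$ equals the inverse Fourier transform $\check\sigma(t)=\frac1{2\pi}\int\sigma(\xi)e^{it\xi}d\xi$. Also, by (16),
$$\kappa\Psi'(t)=t^\nu\frac d{dt}\big(\sqrt t\,\Phi(\log t)\big).$$
Suppose $\Phi$ were constant. Then $\check\sigma$ would be a multiple of $t^{\nu-1/2}$ on $t>0$.

Cut $\check\sigma$ smoothly between $t=1$ and $t=2$. This gives $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ is smooth away from 0 and $\check\sigma_2$ is supported in $t\le2$. Hence
$$\langle\sigma,be^{it\xi}\rangle\ll t^{-A}\qquad(t\to+\infty)$$
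for every test function $b$ supported away from 0. In other words, $(\xi,-1)$ is not in the wave front set of $\sigma$ for $\xi\ne0$.

Wave front sets transform covariantly under diffeomorphisms [H, Theorem 8.2.4]. The map $\beta$ is a decreasing diffeomorphism of $(0,2)$ onto $(-\infty,-\alpha)$. So
$$\langle\tau,b(x)e(-nx)\rangle\ll n^{-A}\qquad(n\to+\infty)$$
for all $b\in C_c^\infty(-\infty,-\alpha)$. Choose $b$ with $\sum_{m\in\mathbb Z}b(x+m)=1$. Then the left side is $\lambda(n)n^\nu$. This contradicts the Rankin–Selberg estimate $\sum_{1\le n\le x}|\lambda(n)|^2\asymp x$.

### Part (iii): the mean value

For holomorphic $f$, the distribution $\sigma$ is the boundary value of
$$\sigma(\xi)=(1-\xi/2)^{-k}f\Big(-\alpha\frac{2+\xi}{2-\xi}\Big)\qquad(\operatorname{Im}\xi<0).$$
Indeed, the two agree on $(-2,2)$, and this function also satisfies (14). It is $O(|\operatorname{Im}\xi|^{-k/2})$. So $\check\sigma$ is supported in $[0,\infty)$, and its Laplace transform at $y>0$ is $\sigma(-iy)$.

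The distribution $\check\sigma-(\Psi\mathbf 1_{t>0})'$ is supported at 0, so its Laplace transform is a polynomial. That polynomial tends to 0 as $y\to\infty$, and therefore vanishes. Hence
$$y^{k/2}\sigma(-iy)=\int_0^\infty e^{-s}s^{k/2}\,\Phi_0\big(\log(s/y)\big)\,ds.$$
By (16), the mean of $\Phi$ is $\kappa(1+2\nu)=\kappa k$ times the mean of $\Phi_0$. Averaging over a period of $\log y$ gives
$$m_f=\frac{2\kappa}{\Gamma(k/2)\log\rho}\int_{y_0}^{\rho y_0}y^{k/2}\sigma(-iy)\frac{dy}y,\qquad \kappa=\varepsilon^{-1/2}e(\tfrac k8)\sqrt{2\pi}\,(2\pi\alpha)^{k/2},$$
for any $y_0>0$.

Put $y=2\tan(\vartheta/2)$ and $z=\alpha e^{i(\pi-\vartheta)}$. Then
$$y^{k/2}\sigma(-iy)=(\sin\vartheta)^{k/2}e^{-ik\vartheta/2}f(z),$$
and $dy/y=d\vartheta/\sin\vartheta$ is hyperbolic length. This gives the stated formula. ∎
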